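\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\Lfin}{L_{\mathrm{fin}}}
\newcommand{\Pd}{\mathcal{P}^{\downarrow}}
\newcommand{\dc}{{\downarrow}}
\newcommand{\eps}{\varepsilon}

\title{Regular Separability of Well-Structured Transition Systems\\ on Infinite Words and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Disjoint languages of finite words that are recognized by well-structured transition systems (WSTS) are known to be regular separable. Our first result extends this to infinite words and infinite trees with parity acceptance, for all downward-compatible WSTS. On finite trees it holds for upward-compatible WSTS as well. The separator is a finite quotient of one of the systems, and we determine exactly which pairs of orders admit such a theorem. Our second result shows that on infinite words the downward-compatible systems may even be alternating, provided they are countable and better quasi ordered. Neither condition can be dropped. It follows that an $\omega$-language is $\omega$-regular if it and its complement are recognized by B\"uchi Petri nets or B\"uchi lossy channel systems.
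\end{abstract}

\section{Introduction}

A well-structured transition system (WSTS)~\cite{ACJT96,FS01} is an infinite-state system whose states carry a well quasi order that is compatible with the transitions. In an upward-compatible system (UWSTS), larger states simulate smaller ones. Petri nets and lossy channel systems are of this kind. In a downward-compatible system (DWSTS), smaller states simulate larger ones. Examples are gainy machines and automata whose counters have to tend to infinity.

Two languages are \emph{regular separable} if some regular language includes the first and avoids the second. Czerwi\'nski, Lasota, Meyer, Muskalla, Narayan Kumar, and Saivasan~\cite{CLM18} proved that two disjoint WSTS languages of finite words are regular separable if one of the systems is finitely branching (for UWSTS) or deterministic (for DWSTS). Keskin and Meyer~\cite{KM23,CKL} removed these assumptions. The theorem has remained one about finite words, and Baumann, Meyer, and Zetzsche~\cite{BMZ23} showed that it fails for Petri nets with a B\"uchi condition.

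This failure turns out to depend on the direction of compatibility. Our main result is:
\begin{center}
Disjoint DWSTS languages of finite or infinite trees, with parity acceptance,\\ are regular separable.
\end{center}
Nothing is assumed about the branching, the number of states, or the well quasi order. The separator is a finite quotient of one system, and the result holds for any finite number of systems with empty intersection. On finite trees, the same is true for UWSTS. Since words are trees, these statements contain the separability theorems of~\cite{CLM18,KM23}.

There are two steps in the proof. Disjointness on infinite inputs is a liveness property, so we certify it by a progress measure in place of an inductive invariant. We first show that a progress measure yields disjoint finite quotients if it sees each system only through a finite partition of its states. We then show that the canonical progress measure of a product of DWSTS has this form. No determinization is involved.

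Two further findings delimit the result. We classify the pairs of quasi orders for which disjointness implies separability. In particular, the theorem does not extend to well-behaved transition systems~\cite{BFM17}, a generalization proposed for study in~\cite{CLM18}. We also show that on finite words the UWSTS languages are exactly those that satisfy the pumping lemma of~\cite{GRV07}.

Our second result concerns alternation. On infinite words, disjoint \emph{alternating} DWSTS are regular separable, provided they are countable and ordered by a better quasi order. The complements of UWSTS languages are recognized by alternating DWSTS. So although UWSTS lose separability on infinite words, the usual models keep its best-known consequence: if a language and its complement are both recognized, then they are regular.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the models, and Section~\ref{sec:expr} discusses their expressiveness. The main result is proved in Section~\ref{sec:sep}. Alternation is the subject of Section~\ref{sec:alt}. The remaining proofs are in the appendices.

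\paragraph{Related Work.}
The idea of turning a finitely represented certificate of disjointness into a separator is from~\cite{CLM18}. There the certificate is represented by ideals, and in~\cite{KM23} by limits of converging sequences. For Petri nets on finite words, K\"ocher and Zetzsche~\cite{KZ23} determined the optimal size of separators.

On infinite words, the closest result we know is due to Skrzypczak~\cite{Skr14}. Two disjoint $\omega S$-regular languages~\cite{BC06} are separable by an $\omega$-regular language, and so are two disjoint $\omega B$-regular languages. The existence of the separator in the $\omega S$ case is an instance of our main result. Section~\ref{sec:alt} borrows his plan of passing to finite words by compactness and Ramsey's theorem. On infinite trees, Rabin~\cite{Rab70} showed that disjoint languages of finite B\"uchi automata are separated by a language definable in weak monadic second-order logic. We lift this to DWSTS.

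Progress measures, also called signatures, go back to~\cite{SE89,EJ91,Wal02}. Games and fixpoints over upward-closed sets were studied for algorithmic purposes in~\cite{ABO08,BS13}. The notion of genericity in Section~\ref{sec:alt} is Louveau's~\cite{Lou76}. The argument that bounds ordinals outside a null set is a classical one from descriptive set theory, and a version for parity games appears in~\cite{GMMS17}.

\section{Well-Structured Automata}\label{sec:prelim}

\paragraph{Well Quasi Orders.}
A quasi order $(X,\le)$ is a \emph{well quasi order} (wqo) if each infinite sequence has indices $i<j$ with $x_i\le x_j$. Finite products of wqos are wqos. In a wqo, each upward-closed set is the upward closure of a finite \emph{basis}, and each nonempty family of downward-closed sets has a minimal member. We write $\dc Y$ for the downward closure of $Y$, and $\Pd(X)$ for the downward-closed subsets of $X$ ordered by inclusion.

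About \emph{better quasi orders} (bqos) we need only the following facts~\cite{NW65,Mar94}. Every bqo is a wqo. Finite quasi orders and well-orders are bqos. The class of bqos is closed under subsets, finite unions, finite products, well-ordered sums, and $\Pd$. The usual orders on vectors and on words are bqos.

\paragraph{Automata.}
Trees may be finite or infinite, and are labeled by a finite ranked alphabet $\Sigma$. An \emph{automaton} $\W=(S,T,I)$ has a set $S$ of states, a set $I\subseteq S$ of initial states, and a set $T$ of transitions $(s,a,c,s_1\dots s_n)$. Here $a\in\Sigma$ has arity $n$, and $c\in\{0,\dots,d\}$ is a \emph{priority}. A run assigns to each node a transition for its label, such that the transition at the $j$-th child starts in $s_j$. It is accepting if on every infinite branch the largest priority that occurs infinitely often is even. The language $L(\W)$ consists of the trees with an accepting run from $I$, and $\Lfin(\W)$ consists of the finite ones among them. A language is \emph{regular} if it is the language of an automaton with finitely many states.

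Infinite words are trees over unary letters. Finite words end in a marker of arity zero, and a state is \emph{final} if it has a transition on the marker.

\paragraph{Compatibility.}
An automaton is \emph{upward compatible} with a quasi order on $S$ if, whenever $s\le r$ and $(s,a,c,s_1\dots s_n)\in T$, there is $(r,a,c,r_1\dots r_n)\in T$ with $s_j\le r_j$ for all $j$. It is \emph{downward compatible} if it is upward compatible with the reverse order. If $\le$ is a wqo, we speak of a \emph{UWSTS} and a \emph{DWSTS}, respectively. On finite words these are the models of~\cite{CLM18}. A B\"uchi condition, given by an upward-closed resp.\ downward-closed set $F$, fits the definition: give every transition priority $1$, and add a copy of priority $2$ if it starts in $F$.

\paragraph{Quotients.}
For an equivalence $\sim$ on $S$, the \emph{quotient} $\W/{\sim}$ is obtained by replacing each state by its class in $S$, $T$, and $I$. Clearly $L(\W)\subseteq L(\W/{\sim})$, and the latter language is regular if $\sim$ has finite index.

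\paragraph{Parity Games.}
A \emph{game} has a set $V$ of positions. Each position has a set of \emph{moves}, and a move is a subset of $\{0,\dots,d\}\times V$. In a round, Eve picks a move of the current position, Adam picks an element $(c,v')$ of it, and the play continues from $v'$. A player who cannot pick loses. Eve wins an infinite play if the largest priority $c$ picked infinitely often is even.

The game is \emph{monotone} for a quasi order on $V$ if the following holds. For $v\le v'$ and every move $M'$ of $v'$, there is a move $M$ of $v$ such that each $(c,u)\in M$ has some $(c,u')\in M'$ with $u\le u'$.

\paragraph{Progress Measures.}
Let $\Lambda$ be the set of tuples $\alpha=(\alpha_d,\dots,\alpha_0)$ of ordinals below a fixed infinite cardinal larger than $|V|$. We order it lexicographically and add a top element $\infty$. For $\beta\in\Lambda$, write $\alpha\lhd_c\beta$ if $\alpha\neq\infty$ and $(\alpha_d,\dots,\alpha_c)\le(\beta_d,\dots,\beta_c)$, with strict inequality if $c$ is even. A \emph{progress measure} is a map $\rho\colon V\to\Lambda\cup\{\infty\}$ such that, whenever $\rho(v)\ne\infty$, every move of $v$ contains some $(c,v')$ with $\rho(v')\lhd_c\rho(v)$. A map is \emph{antitone} if $v\le v'$ implies $\rho(v')\le\rho(v)$.

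\begin{lemma}\label{lem:pm}
(1) If $\rho$ is a progress measure and $\rho(v)\neq\infty$, then Eve does not win from $v$.
(2) Every game has a \emph{canonical} progress measure, which takes the value $\infty$ only at positions won by Eve. If the game is monotone, this measure is antitone.
\end{lemma}

The lemma is essentially classical. Appendix~\ref{app:prelim} gives the construction and the proof.

\section{Expressibility}\label{sec:expr}

On infinite words, DWSTS can express asymptotic properties. An $\omega S$-automaton~\cite{BC06} has counters that are incremented and reset. It accepts if every counter is reset infinitely often and the values at the resets tend to infinity. To simulate it, store a threshold $\theta$ and, for each counter, a debt. An increment lowers a positive debt by one. A reset requires the debt to be zero and sets it to $\theta$. The threshold may be incremented at any step. We require infinitely many increments of $\theta$ and infinitely many resets of each counter, which is a B\"uchi condition after enlarging the finite control. Smaller numbers allow more behavior, so this is a DWSTS.

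On finite words, the UWSTS languages have a description that does not mention machines. Say that $L\subseteq\Sigma^*$ has the \emph{exchange property} if, for all words $u_i,v_i$ $(i\in\N)$ with $u_iv_i\in L$, there are $i<j$ with $u_jv_i\in L$. That UWSTS languages have this property is the pumping lemma of Geeraerts, Raskin, and Van Begin~\cite{GRV07}. We add the converse.

\begin{theorem}\label{thm:exchange}
A language of finite words has the exchange property iff it is recognized by a UWSTS. The UWSTS can be chosen countable.
\end{theorem}

\begin{proof}
Given accepting runs of a UWSTS on the words $u_iv_i$, let $s_i$ be the state reached after $u_i$. There are $i<j$ with $s_i\le s_j$, and then $u_jv_i$ is accepted.

Conversely, take as states the empty set and the finite languages
\[K_{u,m}=\{v\mid uv\in L,\ |v|\le m\}\qquad(u\in\Sigma^*,\ m\in\N),\]
ordered by inclusion. The letter $a$ leads from $K$ to $\{v\mid av\in K\}$, which is again a state. The states $K_{\eps,m}$ are initial, and the states containing $\eps$ are final. This automaton is upward compatible and recognizes $L$.

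Suppose the order is not a wqo. Then there are $K_i=K_{u_i,m_i}$ with $K_i\not\subseteq K_j$ for all $i<j$. Passing to a subsequence, we may assume $m_0\le m_1\le\cdots$. So for $i<j$ there is $v\in K_i$ with $u_jv\notin L$. Each $K_i$ is finite, so after passing to a subsequence once more, $v=v_i$ depends only on $i$. The words $u_i,v_i$ violate the exchange property.
\end{proof}

For example, let a weighted automaton over a field compute $f$. Its support $\{w\mid f(w)\neq0\}$ has the exchange property. Indeed, the matrix $(f(u_jv_i))_{i,j}$ has finite rank, so it cannot be triangular with a nonzero diagonal. Hence supports are UWSTS languages, and disjoint supports are regular separable. For complementary supports this is a theorem of Restivo and Reutenauer~\cite{RR84}.

\section{Regular Separability}\label{sec:sep}

\paragraph{Main Results.}
Both theorems say that an empty intersection survives a suitable finite abstraction of each system.

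\begin{theorem}\label{thm:main}
Let $\W_1,\dots,\W_k$ be DWSTS with $\bigcap_i L(\W_i)=\emptyset$. There are equivalences $\sim_i$ of finite index with $\bigcap_i L(\W_i/{\sim_i})=\emptyset$.
\end{theorem}

\begin{theorem}\label{thm:fin}
Let $\W_1,\dots,\W_k$ be all UWSTS or all DWSTS, with $\bigcap_i\Lfin(\W_i)=\emptyset$. There are equivalences $\sim_i$ of finite index with $\bigcap_i\Lfin(\W_i/{\sim_i})=\emptyset$.
\end{theorem}

For $k=2$, the language of $\W_1/{\sim_1}$ is a regular separator. Quotients use the same priorities as the original systems, so Rabin's theorem~\cite{Rab70} quoted in the introduction applies to them and gives Part~(3) below.

\begin{corollary}
(1) Two disjoint DWSTS languages of trees are regular separable, and so are two disjoint UWSTS languages of finite trees.
(2) If a language of infinite words or trees and its complement are recognized by DWSTS, then they are regular.
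(3) Two disjoint languages of infinite binary trees that are recognized by B\"uchi DWSTS are separated by a language definable in weak monadic second-order logic.
\end{corollary}

The assumptions on the orders cannot be relaxed. Say that an automaton is \emph{over} a quasi order $P$ if its state set is $P$ and it is upward compatible with $P$. Call $P$ a \emph{reverse wqo} if its reverse is a wqo, so that the automata over $P$ are DWSTS. Call $P$ \emph{essentially finite} if ${\le}\cap{\ge}$ has finite index.

\begin{theorem}\label{thm:class}
Fix quasi orders $P_1,P_2$, and let $\W_i$ range over the automata over $P_i$.
\begin{enumerate}
\item[(1)] Disjointness of $\Lfin(\W_1)$ and $\Lfin(\W_2)$ always implies their regular separability iff some $P_i$ is essentially finite, or both are wqos, or both are reverse wqos.
\item[(2)] Disjointness of $L(\W_1)$ and $L(\W_2)$ always implies their regular separability iff some $P_i$ is essentially finite or both are reverse wqos.
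\end{enumerate}
In all other cases there is a counterexample on words over two letters.
\end{theorem}

Theorem~\ref{thm:class} is proved in Appendix~\ref{app:sep}. We now prove Theorems~\ref{thm:main} and~\ref{thm:fin}. Write $\W_i=(S_i,T_i,I_i)$.

\paragraph{Turning Progress Measures into Regular Separators.}
Fix a finite deterministic parity automaton $\mathcal H$ over the alphabet $\{0,\dots,d\}^k$ that accepts a sequence iff each of its $k$ components satisfies the parity condition. Let $H$ be its set of states and $h_0$ its initial state.

The \emph{intersection game} of $\W_1,\dots,\W_k$ has the positions $H\times S_1\times\dots\times S_k$. A move of $(h,s_1,\dots,s_k)$ is given by a letter $a$ and transitions $(s_i,a,c_i,s_{i,1}\dots s_{i,n})\in T_i$ for $i=1,\dots,k$. If $\mathcal H$ goes from $h$ to $h'$ with priority $c$ on reading $(c_1,\dots,c_k)$, the move is
\[\{(c,(h',s_{1,j},\dots,s_{k,j}))\mid 1\le j\le n\}.\]
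The positions in $\{h_0\}\times I_1\times\dots\times I_k$ are \emph{initial}. A strategy of Eve describes a tree together with $k$ runs, and Adam chooses a branch. Thus, as usual, Eve wins from some initial position iff $\bigcap_iL(\W_i)\ne\emptyset$.

A progress measure $\rho$ for this game is \emph{finitely represented} by equivalences $\sim_i$ on $S_i$ if these have finite index and $\rho(h,s_1,\dots,s_k)$ depends only on $h$ and the classes $[s_1],\dots,[s_k]$. The first step of the proof needs no order.

\begin{proposition}\label{prop:core}
Let $\rho$ be a progress measure for the intersection game that is finitely represented by $\sim_1,\dots,\sim_k$ and differs from $\infty$ at all initial positions. Then $\bigcap_iL(\W_i/{\sim_i})=\emptyset$.
\end{proposition}

\begin{proof}
Put $\bar\rho(h,[s_1],\dots,[s_k])=\rho(h,s_1,\dots,s_k)$. We show that $\bar\rho$ is a progress measure for the intersection game of the quotients.

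Consider a position $\bar v=(h,[s_1],\dots,[s_k])$ with $\bar\rho(\bar v)\neq\infty$ and a move $\bar M$ of it. Each of the $k$ transitions defining $\bar M$ is the image of a transition of $\W_i$ from some $r_i\sim_is_i$. Together these transitions define a move $M$ of $v=(h,r_1,\dots,r_k)$ whose image is $\bar M$. Since $\rho(v)=\bar\rho(\bar v)$, the move $M$ contains some $(c,v')$ with $\rho(v')\lhd_c\bar\rho(\bar v)$. Its image is the required element of $\bar M$.

The measure $\bar\rho$ differs from $\infty$ at all initial positions, so Lemma~\ref{lem:pm}(1) gives the claim.
\end{proof}

\paragraph{Finite Representations.}
In Proposition~\ref{prop:core}, the representatives $r_i$ are chosen independently of each other. This is why the partition of the product has to be a product of partitions. Well quasi orders provide such partitions.

\begin{lemma}\label{lem:rect}
Let $S_1,\dots,S_k$ be wqos and let $U_1,\dots,U_\ell\subseteq S_1\times\dots\times S_k$ be upward closed, with $m$ basis elements in total. There are equivalences $\sim_i$ on $S_i$ of index at most $2^m$ such that membership of $(s_1,\dots,s_k)$ in each $U_j$ depends only on $[s_1],\dots,[s_k]$.
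\end{lemma}

\begin{proof}
Let $s\sim_ir$ if $b_i\le s\Leftrightarrow b_i\le r$ holds for every basis element $(b_1,\dots,b_k)$.
\end{proof}

\begin{lemma}\label{lem:finrange}
An antitone map from a wqo to a well-order takes finitely many values.
\end{lemma}

\begin{proof}
Otherwise there are $v_0,v_1,\dots$ with strictly increasing values. But $v_i\le v_j$ for some $i<j$, so the value of $v_j$ is at most that of $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order the positions of the intersection game componentwise, with equality on $H$. This is a wqo, and downward compatibility makes the game monotone. By Lemma~\ref{lem:pm}(2), the canonical progress measure $\rho$ is antitone. It differs from $\infty$ at the initial positions because the intersection is empty.

By Lemma~\ref{lem:finrange}, the range of $\rho$ is finite. So there are only finitely many sets
\[\{(s_1,\dots,s_k)\mid\rho(h,s_1,\dots,s_k)\le\alpha\}\]
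with $h\in H$ and $\alpha$ in the range of $\rho$. They are upward closed and determine $\rho$. Lemma~\ref{lem:rect} shows that $\rho$ is finitely represented, and Proposition~\ref{prop:core} applies.
\end{proof}

\paragraph{Finite Trees.}
On finite trees a single set replaces the progress measure, and the direction of compatibility does not matter.

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
Let $E$ be the set of tuples $(s_1,\dots,s_k)$ such that some finite tree is accepted from every $s_i$. For UWSTS, $E$ is upward closed. For DWSTS, its complement is. In both cases Lemma~\ref{lem:rect} gives equivalences $\sim_i$ such that membership in $E$ depends only on the classes.

We show by induction on a finite tree $t$ that if $t$ is accepted from $[s_i]$ in $\W_i/{\sim_i}$ for all $i$, then $(s_1,\dots,s_k)\in E$. The transitions at the root are images of transitions $(r_i,a,c_i,r_{i,1}\dots r_{i,n})\in T_i$ with $r_i\sim_is_i$. By induction, for each $j$ some finite tree $t_j$ is accepted from all of $r_{1,j},\dots,r_{k,j}$. Then $a(t_1,\dots,t_n)$ is accepted from all of $r_1,\dots,r_k$. Hence $(r_1,\dots,r_k)\in E$, and so $(s_1,\dots,s_k)\in E$.

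The theorem follows because $E$ is disjoint from $I_1\times\dots\times I_k$.
\end{proof}

\paragraph{Separator Size.}
For UWSTS on finite words, a basis of $E$ is the output of the backward coverability algorithm~\cite{ACJT96} on the product. If it has $m$ elements, the separator has at most $2^m$ states. For Petri nets, the entries of the minimal basis are bounded by a doubly exponential number $g$~\cite{BG11}. Markings that agree after truncation at $g$ are equivalent, so a net with $p$ places has a quotient with at most $(g+1)^p$ states. This reproves the doubly exponential upper bound of~\cite{KZ23}.

\section{Alternation: The Case of Infinite Words}\label{sec:alt}

An \emph{alternating automaton} on infinite words has a set $S$ of states, one initial state, and for each $s\in S$ and $a\in\Sigma$ a set $\delta(s,a)$ of subsets of $\{0,\dots,d\}\times S$. Its \emph{acceptance game} has the positions $S\times\Sigma^\omega$. The moves of $(s,aw)$ are the sets $\{(c,(s',w))\mid(c,s')\in M\}$ for $M\in\delta(s,a)$. A word $w$ is accepted from $s$ if Eve wins from $(s,w)$.

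The automaton is an \emph{alternating DWSTS} if $S$ is a wqo and this game is monotone, where $(s,w)\le(r,w)$ for $s\le r$. It is \emph{countable} if $S$ and all $\delta(s,a)$ are countable.

\begin{theorem}\label{thm:alt}
Two disjoint $\omega$-languages recognized by countable alternating DWSTS over bqos are regular separable.
\end{theorem}

A DWSTS is an alternating DWSTS whose moves are singletons. The complement of a UWSTS language is recognized by the alternating DWSTS in which $\delta(s,a)$ consists of the single set $\{(c+1,s')\mid(s,a,c,s')\in T\}$. In both cases we add a fresh initial state that is incomparable to all others and has the transitions of all states in $I$. Theorem~\ref{thm:alt} therefore gives the following.

\begin{corollary}\label{cor:up}
Consider countable systems over bqos, on infinite words.
(1) If two UWSTS languages satisfy $L_1\cup L_2=\Sigma^\omega$, there is a regular $R$ with $R\subseteq L_1$ and $\Sigma^\omega\setminus R\subseteq L_2$.
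(2) If a language and its complement are both UWSTS languages, they are regular.
(3) A language recognized by both a UWSTS and a DWSTS is regular.
\end{corollary}

The corollary applies to Petri nets, their extensions by resets and transfers, and lossy channel systems. Both of its hypotheses are needed.

\begin{proposition}\label{prop:limits}
Corollary~\ref{cor:up}(2), and hence Theorem~\ref{thm:alt}, fails for countable systems over wqos. It also fails for uncountable systems over bqos.
\end{proposition}

The examples are in Appendix~\ref{app:alt}. In the rest of this section we prove Theorem~\ref{thm:alt}. The idea is to construct generic infinite words that are as hard to reject as possible, and to transfer the reason for their rejection to a regular set of words. We work in the disjoint union of the two automata. Let $s_1,s_2$ be the initial states and $L_1,L_2$ their languages.

\paragraph{Profiles.}
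Let $\rho$ be the canonical progress measure of the acceptance game. The \emph{profile} of $w\in\Sigma^\omega$ is the map $\rho_w\colon s\mapsto\rho(s,w)$. It belongs to the set $Q$ of all antitone maps $S\to\Lambda\cup\{\infty\}$, which we order pointwise. The map $\sigma\mapsto\{(s,\alpha)\mid\alpha<\sigma(s)\}$ embeds $Q$ into $\Pd(S\times\Lambda)$, so $Q$ is a bqo.

For $\sigma,\sigma'\in Q$, write $\sigma\xrightarrow{a}\sigma'$ if, for each $s$ with $\sigma(s)\neq\infty$, every $M\in\delta(s,a)$ contains some $(c,s')$ with $\sigma'(s')\lhd_c\sigma(s)$. This relation is preserved when $\sigma$ is increased or $\sigma'$ is decreased. For $X\subseteq Q$, let $X\cdot u$ be the set of elements reachable from $\dc X$ along $u\in\Sigma^*$. It is downward closed, and $(X\cdot u)\cdot v=X\cdot uv$. We write $\sigma\cdot u$ for $\{\sigma\}\cdot u$. We will use two facts.
\begin{itemize}
\item[(P1)] $\rho_w\in\rho_{uw}\cdot u$ for all $u\in\Sigma^*$ and $w\in\Sigma^\omega$.
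\item[(P2)] If $w$ labels an infinite path from $\sigma$ and $\sigma(s)\ne\infty$, then $w$ is not accepted from $s$.
\end{itemize}
The first holds because $\rho$ is a progress measure. For the second, the path is a progress measure for the acceptance game unfolded along $w$, and Lemma~\ref{lem:pm}(1) applies.

\paragraph{Generic Words.}
Fix an ultrafilter $e$ of the Boolean algebra of regular languages of finite words, with $\Sigma^+\in e$. A language $C\subseteq\Sigma^*$ is \emph{dense} if it meets every member of $e$.

\begin{lemma}\label{lem:ultra}
Some ultrafilter $\U$ on the set $\Sigma^+$ contains $C\cap\Sigma^+$ for every dense DWSTS language $C$.
\end{lemma}

\begin{proof}
It suffices to show that finitely many dense DWSTS languages $C_1,\dots,C_k$ have a common word; note that $\Sigma^+$ is itself such a language. If they have none, Theorem~\ref{thm:fin} gives regular $R_i\supseteq C_i$ with empty intersection. The complement of $R_i$ misses $C_i$, so $R_i\in e$ for all $i$. This is impossible.
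\end{proof}

Let $\Omega$ be the set of infinite sequences $x=(v_1,v_2,\dots)$ of nonempty words. A \emph{stem} is a finite such sequence. We write $\bar x$ and $\bar p$ for the concatenation of a sequence $x$ and of a stem $p$. A \emph{guide} $\tau$ assigns to every stem a set in $\U$. For a stem $p$ of length $|p|$, put
\[[p,\tau]=\{(v_1,v_2,\dots)\in\Omega\text{ extending }p\mid v_{i+1}\in\tau(v_1,\dots,v_i)\text{ for all }i\ge|p|\}.\]
This set is nonempty. Guides are closed under pointwise intersection, and we compare them by pointwise inclusion.

The next lemma says that, along a suitable guide, a finite prefix determines the profile. It is the only place where countability is used. The proof is in Appendix~\ref{app:alt}.

\begin{lemma}\label{lem:cont}
(1) There is a guide $\tau_0$ such that every $x\in[\eps,\tau_0]$ has a nonempty prefix $p$ with $\rho_{\bar y}=\rho_{\bar x}$ for all $y\in[p,\tau_0]$.
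(2) For every $U\subseteq Q$ there is a guide $\tau$ such that $\rho_{\bar x}\in U$ holds for all $x\in[\eps,\tau]$ or for none.
\end{lemma}

\paragraph{From Generic Words to Regular Languages.}
The following proposition is the core of the proof.

\begin{proposition}\label{prop:key}
There are a language $B\in e$ with $B\subseteq\Sigma^+$ and a set $J\subseteq Q$ such that
(1) any two elements of $J$ lie below a common profile, and
(2) every word in $B^\omega$ labels an infinite path from an element of $J$.
\end{proposition}

\begin{proof}
For a guide $\tau$, let $J(\tau)=\dc\{\rho_{\bar x}\mid x\in[\eps,\tau]\}$. As $Q$ is a wqo, we can choose $\tau\subseteq\tau_0$ for which $J=J(\tau)$ is minimal. Then
\begin{equation}\label{eq:min}
J=J(\tau\cap\tau')\subseteq J(\tau')\qquad\text{for every guide }\tau'.
\end{equation}

For~(1), let $\sigma_1,\sigma_2\in J$. Apply Lemma~\ref{lem:cont}(2) to the upward closure of $\sigma_1$, and call the resulting guide $\tau'$. By~\eqref{eq:min}, some $x\in[\eps,\tau']$ has $\rho_{\bar x}\ge\sigma_1$, hence all do. By~\eqref{eq:min} again, one of them also has $\rho_{\bar x}\ge\sigma_2$.

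For~(2), call a word $u$ \emph{good} if it is nonempty and $J\subseteq\sigma\cdot u$ for some $\sigma\in J$.

\medskip\noindent\emph{Claim 1: Every $x\in[\eps,\tau]$ has a prefix $p$ such that $\bar p$ is good.}

Take $p$ from Lemma~\ref{lem:cont}(1), and define the guide $\tau_p(q)=\tau(pq)$. Let $\sigma'\in J$. By~\eqref{eq:min}, there is $y\in[\eps,\tau_p]$ with $\sigma'\le\rho_{\bar y}$. We have $py\in[p,\tau_0]$, so $\rho_{\bar p\bar y}=\rho_{\bar x}$. By~(P1), $\rho_{\bar y}$ belongs to $\rho_{\bar x}\cdot\bar p$, and so does $\sigma'$. Thus $J\subseteq\rho_{\bar x}\cdot\bar p$. Since $\rho_{\bar x}\in J$, the word $\bar p$ is good.

\medskip\noindent\emph{Claim 2: There is $B\in e$ with $B\subseteq\Sigma^+$ such that every sequence $v_1,v_2,\dots$ in $B$ has a good prefix $v_1\cdots v_n$.}

For nonempty words, let $u\preceq u'$ if for each $\sigma\in J$ there is $\sigma'\in J$ with $\sigma\cdot u\subseteq\sigma'\cdot u'$. Let the empty word be comparable only to itself. This is a wqo, because on nonempty words it is induced by the map $u\mapsto\dc\{\sigma\cdot u\mid\sigma\in J\}$ into $\Pd(\Pd(Q))$. The good words form an upward-closed set, and $u\preceq u'$ implies $uv\preceq u'v$. Hence, if $Z\subseteq\Sigma^*$ is downward closed, then $u^{-1}Z=\{v\mid uv\in Z\}$ is a DWSTS language. Its states are the words, its transitions append a letter, $u$ is initial, and $Z$ is the set of final states.

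For $B\in e$ with $B\subseteq\Sigma^+$, let $Z_B$ be the set of words $u$ for which there are $v_1,v_2,\ldots\in B$ such that no word $uv_1\cdots v_n$ with $n\ge0$ is good. This set is downward closed. Choose $B$ such that $Z=Z_B$ is minimal. Then $Z=Z_{B\cap B'}$ for every $B'\in e$. So for $u\in Z$ and $B'\in e$, there is $v_1\in B'$ with $uv_1\in Z$. In other words, $u^{-1}Z$ is dense for every $u\in Z$, and therefore $u^{-1}Z\cap\Sigma^+\in\U$.

Suppose $\eps\in Z$. Then we can successively pick $v_{i+1}$ in $\tau(v_1,\dots,v_i)\cap(v_1\cdots v_i)^{-1}Z$. This gives a sequence in $[\eps,\tau]$ all of whose prefixes concatenate to words in $Z$. No word in $Z$ is good, which contradicts Claim~1. So $\eps\notin Z_B$, which is Claim~2.

\medskip
By Claim~2, every word in $B^\omega$ factors as $u_1u_2\cdots$ with all $u_i$ good. Pick $\sigma_i\in J$ with $J\subseteq\sigma_i\cdot u_i$. Then $\sigma_{i+1}\in\sigma_i\cdot u_i$ for all $i$, which yields the infinite path.
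\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
For $i=1,2$ let $X_i=\{\sigma\in Q\mid\sigma(s_i)\ne\infty\}$. These sets are downward closed. Since $L_1\cap L_2=\emptyset$, every profile belongs to $X_1\cup X_2$.

Given $e$, take $B_e$ and $J$ from Proposition~\ref{prop:key}, and put
\[C_i=\{u\in\Sigma^*\mid J\not\subseteq X_i\cdot u\}.\]
This is a DWSTS language, with states $\Pd(Q)$, initial state $X_i$, and transitions $X\mapsto X\cdot a$.

We claim that $C_1\cap C_2=\emptyset$. Otherwise there are $u$ and $\sigma_i\in J\setminus X_i\cdot u$ for $i=1,2$. Let $\rho_w$ be a profile above $\sigma_1$ and $\sigma_2$. We have $\rho_{uw}\in X_i$ for some $i$. By~(P1), $X_i\cdot u$ contains $\rho_w$ and hence $\sigma_i$, a contradiction.

By Theorem~\ref{thm:fin}, some regular $R_e$ includes $C_1$ and avoids $C_2$. If $u\notin C_i$ and $w\in B_e^\omega$, then $uw$ labels an infinite path from $X_i$, so $uw\notin L_i$ by~(P2). Consequently,
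\begin{equation}\label{eq:sides}
R_eB_e^\omega\cap L_2=\emptyset\qquad\text{and}\qquad(\Sigma^*\setminus R_e)B_e^\omega\cap L_1=\emptyset.
\end{equation}

Now let $e$ vary. Finitely many languages $B_{e_1},\dots,B_{e_n}$ cover $\Sigma^+$. Otherwise all the sets $\Sigma^+\setminus B_e$ would belong to one ultrafilter $e'$, which also contains $B_{e'}$. By Ramsey's theorem, every infinite word belongs to $\Sigma^*B_{e_j}^\omega$ for some $j$. By~\eqref{eq:sides}, the regular language $\bigcup_jR_{e_j}B_{e_j}^\omega$ includes $L_1$ and avoids $L_2$.
\end{proof}

\section{Conclusion}

For nondeterministic systems, Theorem~\ref{thm:class} settles which orders make disjointness and regular separability coincide. On finite words and trees, both directions of compatibility work. On infinite words and trees, downward compatibility works and upward compatibility does not. On infinite words, the positive result extends to alternating systems that are countable and better quasi ordered.

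We have not been able to prove or refute the common generalization of Theorems~\ref{thm:main} and~\ref{thm:alt}, namely separability for countable alternating DWSTS over bqos on infinite \emph{trees}. The proof of Theorem~\ref{thm:alt} depends on factorizing words. Moreover, on infinite inputs our results only assert that separators exist. We give neither an algorithm nor a size bound there.

\begin{thebibliography}{99}\small
\bibitem{ABO08} P.~A. Abdulla, A.~Bouajjani, J.~d'Orso. Monotonic and downward closed games. \emph{J. Log. Comput.} 18, 2008.
\bibitem{ACJT96} P.~A. Abdulla, K.~\v{C}er\=ans, B.~Jonsson, Y.-K. Tsay. General decidability theorems for infinite-state systems. \emph{LICS}, 1996.
\bibitem{BMZ23} P.~Baumann, R.~Meyer, G.~Zetzsche. Regular separability in B\"uchi VASS. \emph{STACS}, 2023. arXiv:2301.11242.
\bibitem{BS13} N.~Bertrand, Ph.~Schnoebelen. Computable fixpoints in well-structured symbolic model checking. \emph{Formal Methods Syst. Des.} 43, 2013.
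\bibitem{BFM17} M.~Blondin, A.~Finkel, P.~McKenzie. Well behaved transition systems. \emph{Log. Methods Comput. Sci.} 13, 2017.
\bibitem{BC06} M.~Boja\'nczyk, T.~Colcombet. Bounds in $\omega$-regularity. \emph{LICS}, 2006.
\bibitem{BG11} L.~Bozzelli, P.~Ganty. Complexity analysis of the backward coverability algorithm for VASS. \emph{RP}, 2011.
\bibitem{CKL} W.~Czerwi\'nski, E.~Keskin, S.~Lasota, R.~Meyer, S.~Muskalla, K.~Narayan Kumar, P.~Saivasan. Separability and non-determinizability of WSTS. Combined version of~\cite{CLM18} and~\cite{KM23}, arXiv:2305.02736.
\bibitem{CLM18} W.~Czerwi\'nski, S.~Lasota, R.~Meyer, S.~Muskalla, K.~Narayan Kumar, P.~Saivasan. Regular separability of well-structured transition systems. \emph{CONCUR}, 2018. arXiv:1702.05334.
\bibitem{EJ91} E.~A. Emerson, C.~S. Jutla. Tree automata, mu-calculus and determinacy. \emph{FOCS}, 1991.
\bibitem{FS01} A.~Finkel, Ph.~Schnoebelen. Well-structured transition systems everywhere! \emph{Theor. Comput. Sci.} 256, 2001.
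\bibitem{GRV07} G.~Geeraerts, J.-F. Raskin, L.~Van Begin. Well-structured languages. \emph{Acta Inf.} 44, 2007.
\bibitem{GMMS17} T.~Gogacz, H.~Michalewski, M.~Mio, M.~Skrzypczak. Measure properties of regular sets of trees. \emph{Inf. Comput.} 256, 2017.
\bibitem{KM23} E.~Keskin, R.~Meyer. Separability and non-determinizability of WSTS. \emph{CONCUR}, 2023.
\bibitem{KZ23} C.~K\"ocher, G.~Zetzsche. Regular separators for VASS coverability languages. \emph{FSTTCS}, 2023.
\bibitem{Lou76} A.~Louveau. Une m\'ethode topologique pour l'\'etude de la propri\'et\'e de Ramsey. \emph{Israel J. Math.} 23, 1976.
\bibitem{Mar94} A.~Marcone. Foundations of BQO theory. \emph{Trans. Amer. Math. Soc.} 345, 1994.
\bibitem{NW65} C.~St.~J.~A. Nash-Williams. On well-quasi-ordering infinite trees. \emph{Proc. Cambridge Philos. Soc.} 61, 1965.
\bibitem{Rab70} M.~O. Rabin. Weakly definable relations and special automata. In \emph{Mathematical Logic and Foundations of Set Theory}, North-Holland, 1970.
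\bibitem{RR84} A.~Restivo, C.~Reutenauer. On cancellation properties of languages which are supports of rational power series. \emph{J. Comput. Syst. Sci.} 29, 1984.
\bibitem{Skr14} M.~Skrzypczak. Separation property for $\omega B$- and $\omega S$-regular languages. \emph{Log. Methods Comput. Sci.} 10, 2014. arXiv:1401.3214.
\bibitem{SE89} R.~S. Streett, E.~A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. \emph{Inf. Comput.} 81, 1989.
\bibitem{Wal02} I.~Walukiewicz. Monadic second-order logic on tree-like structures. \emph{Theor. Comput. Sci.} 275, 2002.
\end{thebibliography}

\appendix

\section{Details for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:pm}]
(1) At a position $v$, let Adam pick $(c,v')$ with $\rho(v')\lhd_c\rho(v)$. He is never stuck. Suppose the largest priority $c$ that occurs infinitely often is even. From some point on all priorities are at most $c$. From then on the components $d,\dots,c$ of the measure never increase lexicographically, and they decrease infinitely often. This is impossible.

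(2) For sets of positions $X_0,\dots,X_d$, let
\[F_{-1}(X_0,\dots,X_d)=\{v\mid\text{every move of $v$ contains some $(c,v')$ with }v'\in X_c\}.\]
For $j=0,\dots,d$, let $F_j(X_{j+1},\dots,X_d)$ be a fixpoint of $X\mapsto F_{j-1}(X,X_{j+1},\dots,X_d)$, the least one for even $j$ and the greatest one for odd $j$. We use the classical fact that, in a parity game of any size, $F_d$ is the set of positions from which Eve does not win~\cite{EJ91,Wal02}. The \emph{approximants} of the least fixpoint of a map $g$ are $X^{(\beta)}=\bigcup_{\gamma<\beta}g(X^{(\gamma)})$. Those of the greatest fixpoint are defined dually.

For $\alpha\in\Lambda$, define $X^\alpha_d,\dots,X^\alpha_0$ in this order. For odd $j$, let $X^\alpha_j=F_j(X^\alpha_{j+1},\dots,X^\alpha_d)$. For even $j$, let $X^\alpha_j$ be the $\alpha_j$-th approximant of that fixpoint. Put $Y^\alpha=F_{-1}(X_0^\alpha,\dots,X_d^\alpha)$. The \emph{canonical measure} $\rho(v)$ is the least $\alpha$ with $v\in Y^\alpha$, and $\infty$ if there is none.

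We first observe:
\begin{itemize}
\item[($*$)] If $v\in F_j(X^\alpha_{j+1},\dots,X^\alpha_d)$, then $v\in Y^{\alpha'}$ for some $\alpha'$ that agrees with $\alpha$ in the components above $j$.
\end{itemize}
This is trivial for $j=-1$. For odd $j$, the fixpoint equation gives $v\in F_{j-1}(X^\alpha_j,\dots,X^\alpha_d)$. For even $j$, we have $v\in F_{j-1}(X^{(\gamma)},X^\alpha_{j+1},\dots,X^\alpha_d)$ for some approximant $X^{(\gamma)}$, and we replace $\alpha_j$ by $\gamma$. In both cases induction on $j$ applies. In particular, $\rho(v)\ne\infty$ for $v\in F_d$.

Now let $\rho(v)=\alpha\neq\infty$. Every move of $v$ contains some $(c,v')$ with $v'\in X^\alpha_c$. If $c$ is odd, then $v'\in F_{c-1}(X^\alpha_c,\dots,X^\alpha_d)$. If $c$ is even, then $v'\in F_{c-1}(X^{(\gamma)},X^\alpha_{c+1},\dots,X^\alpha_d)$ for some $\gamma<\alpha_c$. In both cases~($*$) gives $\rho(v')\lhd_c\alpha$. So $\rho$ is a progress measure.

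If the game is monotone, $F_{-1}$ maps upward-closed sets to upward-closed sets. These are closed under arbitrary unions and intersections. By induction, all the approximants and fixpoints above are upward closed, and so are the sets $Y^\alpha$. Hence $\rho$ is antitone.
\end{proof}

\section{Details for Section~\ref{sec:sep}}\label{app:sep}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
If $P_i$ is essentially finite, the quotient of $\W_i$ by ${\le}\cap{\ge}$ is finite. It has the same language, because equivalent states simulate each other. The other positive cases are Theorems~\ref{thm:main} and~\ref{thm:fin}.

For the negative cases, we first reduce to the orders $(\N,\le)$ and $(\N,\ge)$. Say that $P$ \emph{hosts} an order $\sqsubseteq$ on $\N$ if there are $p_0,p_1,\ldots\in P$ such that $p_m\le p_n$ implies $m\sqsubseteq n$. Then an automaton over $(\N,\sqsubseteq)$ can be turned into one over $P$. Give each $p\in P$ the transitions of all $n$ with $p_n\le p$, and rename every target and initial state $m$ to $p_m$. The result is upward compatible. It has the same language, since $n$ and $p_n$ simulate each other.

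If $P$ is not a wqo, it hosts $\ge$. If it is not a reverse wqo, it hosts $\le$. By Ramsey's theorem, an order that is both a wqo and a reverse wqo is essentially finite. So if the conditions in~(1) fail, one $P_i$ hosts $\le$ and the other hosts $\ge$. If the conditions in~(2) fail, one $P_i$ hosts $\le$ and the other hosts $\le$ or $\ge$. Two examples remain to be given.

\emph{The orders $\le$ and $\ge$.} Let $D$ be the language of words over $\{a,b\}$ in which no prefix has more $b$'s than $a$'s. It is not regular, whether we take finite or infinite words. It is recognized over $(\N,\le)$ by starting in $0$, incrementing on $a$, and decrementing on $b$, with all runs accepting. Its complement is recognized over $(\N,\ge)$ by starting in $1$, counting in the same way, and making $0$ a sink. On finite words, $0$ is the only final state. On infinite words, all transitions have priority $1$, and $0$ has additional loops of priority $2$.

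\emph{The order $\le$ twice, on infinite words.} This is a variant of the example in~\cite{BMZ23}. In $\W_1$, the letter $a$ adds $1$ and $b$ subtracts $2$. In $\W_2$, the letters swap roles. All states are initial and all infinite runs are accepting. On a common word, the sum of the two states would drop by one in each step, so the languages are disjoint. Suppose a B\"uchi automaton with $n$ states accepts all of $L(\W_1)$. Then it accepts $(a^{2n}b^n)^\omega$. By repeating a loop in each block of $b$'s, it also accepts a word $a^{2n}b^{m_1}a^{2n}b^{m_2}\cdots$ with all $m_i\ge4n$. This word is accepted by $\W_2$ from the state $4n$.
\end{proof}

\section{Details for Section~\ref{sec:alt}}\label{app:alt}

\subsection{Proof of Lemma~\ref{lem:cont}}

A stem $p$ \emph{forces} a set $A\subseteq\Omega$ if $[p,\tau]\subseteq A$ for some guide $\tau$. No stem forces both $A$ and its complement. We call $A$ \emph{measurable} if every stem forces $A$ or its complement, and \emph{null} if every stem forces the complement. Subsets of null sets are null, and null sets are measurable. The following properties are standard~\cite{Lou76}; we include the proofs.

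\begin{lemma}\label{lem:meas}
\begin{enumerate}
\item[(1)] For measurable $A_0,A_1,\dots$ there is a guide $\tau$ such that $[p,\tau]$ is included in or disjoint from $A_n$ whenever $n\le|p|$.
\item[(2)] The measurable sets form a $\sigma$-algebra, and countable unions of null sets are null.
\item[(3)] A set that depends only on the first $m$ entries of a sequence is measurable.
\item[(4)] Given countably many increasing or decreasing chains $(A_\beta)_{\beta<\omega_1}$ of measurable sets, there is $\beta<\omega_1$ such that in each chain $A_\beta$ and $A_{\beta+1}$ differ by a null set.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following gluing property: if $\{v\mid pv\text{ forces }A\}\in\U$, then $p$ forces $A$. To see this, take this set as $\tau(p)$, and on the extensions of each such $pv$ use a guide that works for $pv$.

(1) Choose guides $\tau_{p,n}$ such that $[p,\tau_{p,n}]$ is included in or disjoint from $A_n$. Let $\tau(q)$ be the intersection of the finitely many sets $\tau_{p,n}(q)$ where $p$ is a prefix of $q$ and $n\le|p|$.

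(2) Closure under complement is clear. Let $A=\bigcup_nA_n$ and take $\tau$ from~(1). Suppose $p$ does not force $A$. By gluing, and since $\U$ is an ultrafilter, there is a guide $\tau'$ that leads from stems not forcing $A$ only to stems not forcing $A$. Suppose some $x\in[p,\tau\cap\tau']$ belongs to some $A_n$. A long prefix $q$ of $x$ then has $[q,\tau]\subseteq A_n$, so $q$ forces $A$, a contradiction. Hence $p$ forces the complement of $A$.

If all $A_n$ are null, then $[q,\tau]$ is disjoint from $A_n$ whenever $n\le|q|$. So $[p,\tau]\cap A=\emptyset$ for all $p$.

(3) Stems of length at least $m$ force the set or its complement. For shorter stems, use gluing and downward induction on the length.

(4) In each chain, the set of stems that force $A_\beta$ is monotone in $\beta$. There are countably many stems and chains, so for some $\beta<\omega_1$ none of these sets changes from $\beta$ to $\beta+1$. Then every stem forces both $A_\beta$ and $A_{\beta+1}$, or both of their complements.
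\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
We use the notation of Appendix~\ref{app:prelim} for the acceptance game. Let $\bar x_{\ge i}$ be $\bar x$ without its first $i$ letters, and let $V_x=\{(s,\bar x_{\ge i})\mid s\in S,\ i\in\N\}$. No move leaves $V_x$. Hence the restriction of any $F_j(\cdots)$ to $V_x$ depends only on the restrictions of its arguments to $V_x$. Call a set $X$ of positions \emph{measurable} if each of the countably many sets $\{x\mid(s,\bar x_{\ge i})\in X\}$ is measurable.

\medskip\noindent\emph{Claim: If $X_{j+1},\dots,X_d$ are measurable, then so is $F_j(X_{j+1},\dots,X_d)$. Moreover, for $j\ge0$, its approximants of countable index are measurable, and there are $\beta<\omega_1$ and a null set $N$ such that for $x\notin N$ the approximants are stationary on $V_x$ from stage $\beta$ on.}

For $j=-1$, membership of $(s,\bar x_{\ge i})$ is a countable Boolean combination of conditions $(s',\bar x_{\ge i+1})\in X_c$ and conditions on one letter of $\bar x$. This uses the countability of the automaton. So Lemma~\ref{lem:meas}(2) and~(3) apply.

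For $j\ge0$, the approximants of countable index are measurable by induction. By Lemma~\ref{lem:meas}(4), there are $\beta<\omega_1$ and a null set $N$ such that the stages $\beta$ and $\beta+1$ agree on $V_x$ for all $x\notin N$. All later stages then agree on $V_x$ as well. So the fixpoint is measurable, as it differs from stage $\beta$ only for $x\in N$. This proves the claim.

\medskip
For countable $\alpha_d,\dots,\alpha_{j+1}$, the sets $X^\alpha_d,\dots,X^\alpha_{j+1}$ are measurable. So the claim provides an ordinal $\beta(\alpha_d,\dots,\alpha_{j+1})$ and a null set. Call $\alpha\in\Lambda$ \emph{small} if $\alpha_j\le\beta(\alpha_d,\dots,\alpha_{j+1})$ for $j=d,\dots,0$. There are countably many small tuples, and $Y^\alpha$ is measurable for each of them. Let $N$ be the union of the null sets belonging to their prefixes. It is null.

Let $x\notin N$ and $v\in V_x$ with $\rho(v)=\alpha\ne\infty$. We show that $\alpha$ is small. Otherwise, let $j$ be the largest index at which the bound fails. Lowering $\alpha_j$ to the bound does not change $X^\alpha_j\cap V_x$, and hence does not change $Y^\alpha\cap V_x$. This contradicts the minimality of $\rho(v)$.

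Thus, for $x\notin N$, the value $\rho_{\bar x}(s)$ is the least small $\alpha$ with $(s,\bar x)\in Y^\alpha$, or $\infty$ if there is none. So each set $\{x\notin N\mid\rho_{\bar x}=\sigma\}$ is measurable. Only countably many of these sets are nonempty. Indeed, such a profile $\sigma$ is determined by the upward-closed set $\{(s,\alpha)\mid\alpha\text{ small},\ \sigma(s)\le\alpha\}$ in a countable wqo, and this set has a finite basis.

We have partitioned $\Omega\setminus N$ into measurable sets $A_0,A_1,\dots$ on which $\rho_{\bar x}$ is constant. Part~(2) follows, because $\{x\mid\rho_{\bar x}\in U\}$ is a union of some $A_n$ and a null set. For Part~(1), let $\tau_0$ be the intersection of the guide from Lemma~\ref{lem:meas}(1) with a guide $\tau$ satisfying $[\eps,\tau]\cap N=\emptyset$. Each $x\in[\eps,\tau_0]$ lies in some $A_n$, and its prefix $p$ of length $n+1$ satisfies $[p,\tau_0]\subseteq A_n$.
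\end{proof}

\subsection{Proof of Proposition~\ref{prop:limits}}

Let $\Sigma=\{a,b\}$, let $G=\Sigma^*\{ba^nba^mb\mid n\ne m\}$, and let $L=G^\omega$. The complement $K$ of $L$ consists of the words that end in $a^\omega$ or in $(a^nb)^\omega$ for some $n\ge0$. It is not regular. A B\"uchi automaton with $n$ states that accepts $(a^nb)^\omega$ also accepts a word in which every second block of $a$'s is lengthened, and that word is in $L$. It therefore suffices to prove the following three statements.

\paragraph{$K$ is recognized by a countable UWSTS over a bqo.}
Take a cycle reading $a$ as level $0$, and a cycle reading $a^nb$ as level $n+1$. Let $s<r$ if $s$ is on a lower level than $r$. This is a well-ordered sum of finite orders. Add transitions on both letters from each state to each smaller state, which makes the automaton upward compatible. All states are initial and all priorities are even. Every run eventually stays in one cycle, and any finite prefix can be read while descending from a high enough level. So the language is $K$.

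\paragraph{$L$ is recognized by a countable UWSTS.}
A weighted automaton over $\mathbb Q$ can compute $n-m$ on the words ending in $ba^nba^mb$, and $0$ on all others. Its support is $G$. By Theorem~\ref{thm:exchange} and the example after it, a countable UWSTS recognizes $G$. Give its transitions priority $1$. For each transition into a final state, add copies of priority $2$ that lead to the initial states. The result is upward compatible and recognizes $G^\omega$.

\paragraph{$L$ is recognized by a UWSTS over a bqo.}
Fix a well-order of $L$ and, for each $w\in L$, a factorization $w=g_0g_1\cdots$ into words of $G$. The states are the pairs $(w,p)$ with $w\in L$ and $p\in\N$. The \emph{level} of $(w,p)$ is the index $i$ such that position $p$ of $w$ lies in $g_i$. Let $(w',p')<(w,p)$ if $w'$ precedes $w$, or if $w'=w$ and the level of $(w,p')$ is lower by at least $3$.

For fixed $w$, the states whose levels have a given residue modulo $3$ form a well-ordered sum of finite orders. So the states for $w$ form a bqo, and the whole order is a well-ordered sum of bqos.

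The state $(w,p)$ has a \emph{forward} transition to $(w,p+1)$ that reads position $p$ of $w$. It also has copies of the forward transitions of all smaller states, which we call \emph{jumps}. All states are initial and all priorities are even. The automaton is upward compatible and accepts every $w\in L$.

Conversely, every infinite run eventually stays with one $w$. From then on, each jump lowers the level by at least $2$. A sequence of forward transitions that does not read a complete factor $g_i$ raises the level by at most $1$. Levels cannot decrease forever, so the run reads infinitely many complete factors. Hence its label is in $L$. \qed

\end{document}
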